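\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The maximal size of risk reversal for least squares estimators\\ under nested convex constraints}
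\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A least squares estimator can become less accurate when its convex constraint set is replaced by a smaller one that still contains the true parameter. \citet{alghattas2026} exhibited this \emph{risk reversal} in the Gaussian sequence model, using planar examples at large noise. We determine how severe it can be.

Over all nested compact convex subsets of $\R^d$, the largest ratio of worst-case risks is $(1+o(1))\sqrt{d/8}$, and the largest ratio of risks at a single parameter is $(1+o(1))\,d/(2\log d)$. The first value is reached by a double cone inscribed in a cylinder. We also find the asymptotically sharp trade-off between the two worst-case risks.

We then describe the two extreme noise regimes. As the noise diverges, the worst-case ratio is at most $4$, and this constant is optimal. As the noise vanishes, worst-case reversal always stops. Pointwise reversal can recur along a sequence of noise levels tending to zero, but it cannot hold at all small noise levels. This answers a question of Al-Ghattas.
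\end{abstract}

\section{Introduction}

A statistician who knows that a parameter lies in a convex set can fit the data over that set or over a larger one. The smaller set carries more information, and its minimax risk is no greater. Least squares need not benefit from this information: \citet{alghattas2026} showed that the fit over the smaller set can have the larger risk, both at a fixed parameter and in the worst case.

The importance of this finding depends on the size of the effect. In the examples of that paper it is modest. For instance, the two triangles behind its worst-case theorem have a limiting risk ratio of about $1.046$. We show that the ratio can grow polynomially with the dimension, and we identify its largest possible value, including the leading constant.

\subsection{Problem setup}

We observe
\[
Y=\theta^\star+\sigma Z,\qquad Z\sim N(0,I_d),\quad \sigma>0 .
\]
The least squares estimator (LSE) over a nonempty closed convex set $\Theta\subseteq\R^d$ is the Euclidean projection $\Pi_\Theta(Y)$. Its risk and its worst-case risk are
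\[
R_\sigma(\theta;\Theta):=\E\|\Pi_\Theta(\theta+\sigma Z)-\theta\|^2,
\qquad
\Rbar_\sigma(\Theta):=\sup_{\theta\in\Theta}R_\sigma(\theta;\Theta).
\]
A \emph{nested pair} consists of nonempty compact convex sets $\Theta_S\subsetneq\Theta_L$. We study
\[
\overline\rho_d:=\sup_{\Theta_S\subsetneq\Theta_L}\frac{\Rbar_\sigma(\Theta_S)}{\Rbar_\sigma(\Theta_L)},
\qquad
\rho_d:=\sup_{\Theta_S\subsetneq\Theta_L}\ \sup_{\theta^\star\in\Theta_S}\frac{R_\sigma(\theta^\star;\Theta_S)}{R_\sigma(\theta^\star;\Theta_L)},
\]
where the suprema run over nested pairs in $\R^d$. The denominators are positive because $\Theta_L$ has more than one point. Since $R_\sigma(\theta;\Theta)=\sigma^2R_1(\theta/\sigma;\Theta/\sigma)$, neither quantity depends on $\sigma$. Theorems~1.1 and~1.2 of \citet{alghattas2026} give $\rho_2>1$ and $\overline\rho_2>1$.

We write $\Ball(x,r)$ for a closed Euclidean ball, $e_1$ for the first coordinate vector, and $x_+:=\max\{x,0\}$. The letter $C$ denotes an absolute constant that may change from line to line.

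\subsection{Risk reversal: an extremal example}\label{sec:example}

\begin{example}[Double cone in a cylinder]
Let $d\ge3$ and $a>0$, and put $H:=(a\sqrt{d-2})^{1/2}$. Writing $x=(x_1,\tilde x)\in\R\times\R^{d-1}$, set
\[
\Theta_S:=\Big\{x:\ \frac{|x_1|}{H}+\frac{\|\tilde x\|}{a}\le1\Big\},
\qquad
\Theta_L:=\{x:\ |x_1|\le H,\ \|\tilde x\|\le a\}.
\]
\end{example}

\begin{proposition}\label{prop:example}
In this example,
\[
\Rbar_1(\Theta_L)\le1+2a^2,
\qquad
R_1(-He_1;\Theta_S)\ge\big(H-a-\tfrac12\big)_+^2 .
\]
\end{proposition}

The reason is as follows. The noise orthogonal to the axis has norm about $\sqrt d$. Moving a distance $s$ from a tip along the axis widens the cone by $as/H$. This improves the fit by about $as\sqrt d/H\approx sH$, at a cost of $s^2/2$, so the LSE is drawn all the way to the middle. The cylinder has constant cross-section, and the same move gains nothing there.

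For $a=1/\sqrt2$, the two bounds are $2$ and approximately $\sqrt{d/2}$. Our main result says that, to leading order, no nested pair has a larger ratio.

\begin{theorem}\label{thm:worst}
As $d\to\infty$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textit{Largest worst-case reversal.}
\[
\overline\rho_d=\big(1+O(d^{-1/6})\big)\sqrt{d/8}.
\]
\item \textit{Trade-off.} If $b=b_d$ satisfies $\liminf b_d>1$ and $b_d/d\to0$, then
\[
\sup\big\{\Rbar_\sigma(\Theta_S):\ \Theta_S\subsetneq\Theta_L,\ \Rbar_\sigma(\Theta_L)\le b\sigma^2\big\}
=(1+o(1))\,\sigma^2\sqrt{\frac{d(b-1)}{2}} .
\]
\end{enumerate}
\end{theorem}

All proofs are given in Section~\ref{sec:proofs}.

\begin{remark}[Relaxing the constraint restores the minimax rate]
The double cone contains a segment of length $2H\to\infty$. By the van Trees inequality \eqref{eq:vT}, its minimax risk at $\sigma=1$ is at least $1-o(1)$. For $a=1/\sqrt2$, the LSE over the cylinder is therefore minimax for the double cone up to a factor $2+o(1)$. The LSE over the double cone itself loses a factor of order $\sqrt d$.
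\end{remark}

\subsection{Risk reversal: pointwise comparisons}\label{sec:pointwise}

At a single parameter the ratio can be much larger. The asymptotically extremal pair is now a segment inside its convex hull with a small ball.

\begin{theorem}\label{thm:pointwise}
For every $d\ge2$ we have $\rho_d\ge d/(2\log d+2)$. For all sufficiently large $d$,
\[
\rho_d\le\frac{d}{2\log d-7\log\log d-C}.
\]
In particular, $\rho_d=(1+o(1))\,d/(2\log d)$.
\end{theorem}

\begin{remark}[Regularity does not help]
Adding $\Ball(0,\eps)$ to both sets moves every projection by at most $\eps$. Hence $\rho_d$ and $\overline\rho_d$ are unchanged if both sets must be full-dimensional with $C^1$ boundaries and $\theta^\star$ must be an interior point. The examples behind both theorems are also symmetric about the origin.
\end{remark}

\subsection{Risk reversal across noise levels}

In the preceding theorems the sets may depend on $\sigma$. Section~\ref{sec:regimes} also treats a fixed pair as $\sigma$ varies, with the following conclusions.
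\begin{itemize}
\item Worst-case reversal is impossible for small $\sigma$. If $\Theta_S$ has inradius $r$, it is impossible for $\sigma\le r/(9\sqrt d)$, and this threshold has the optimal order (Theorem~\ref{thm:small-worst}).
\item Pointwise reversal can occur along a sequence $\sigma_k\to0$, but never throughout an interval $(0,\sigma_0)$ (Theorem~\ref{thm:small-point}).
\item As $\sigma\to\infty$, the worst-case ratio is at most $4$ in every dimension (Theorem~\ref{thm:four}). The growth in Theorem~\ref{thm:worst} therefore cannot be seen in the diverging-noise limit.
\end{itemize}

\subsection{Related literature}

The starting point of this paper is \citet{alghattas2026}. That work introduces risk reversal, describes the diverging-noise limit through exposed faces, and extends the phenomenon to radial noise and power losses. Using the tangent-cone expansion of \citet{oymak2016}, it also excludes reversal at order $\sigma^2$ as $\sigma\to0$, and asks whether reversal can occur at smaller orders.

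Our worst-case example has its roots in work on the suboptimality of the LSE. \citet{zhang2013} and \citet{chatterjee2014} gave convex sets on which the LSE misses the minimax risk by a factor of order $\sqrt d$. Chatterjee's set is a long, thin cone, and our $\Theta_S$ is a variant of it. \citet{prasadan2025} study pyramids and solids of revolution, and relate optimality of the LSE to a Lipschitz property of local Gaussian widths. Step~2 in the proof of Proposition~\ref{prop:key} is in the same spirit. They also bound the worst-case risk of the LSE, up to logarithmic factors, by the geometric mean of $d\sigma^2$ and the minimax risk. This implies that $\overline\rho_d$ is at most $\sqrt d$ up to logarithmic factors. These results compare the LSE with the best estimator, whereas Theorem~\ref{thm:worst} compares two least squares estimators and gives the exact constant.

The closest work to Theorem~\ref{thm:pointwise} is \citet{pathak2026}, which determines reverse H\"older inequalities for metric projections up to universal constants. Its Theorem~3.1 bounds the moments of a projection from below in terms of the radius of the set, and the convex hull of a ball and a point shows that this bound is sharp. The order $d/\log d$ in Theorem~\ref{thm:pointwise} can be extracted from those results, and our example is a symmetric version of that one. Our contribution here is the leading constant, with a short direct proof.

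Finally, \citet[Theorem~2.2]{pathakzhivotovskiy2026} express the Gaussian width as an integral of the LSE risk over noise levels. Identity~\eqref{eq:integrated} below also follows from their theorem.

\section{Risk comparisons across noise regimes}\label{sec:regimes}

We first consider a fixed pair as the noise vanishes and as it diverges. We then state the inequalities, valid at every noise level, that give the upper bounds in Theorems~\ref{thm:worst} and~\ref{thm:pointwise}.

\subsection{Vanishing-noise regime}\label{sec:small}

The analysis rests on an exact formula for the risk difference.

\begin{lemma}\label{lem:identity}
Let $\Theta_S\subseteq\Theta_L\subseteq\R^d$ be closed and convex, let $\theta\in\Theta_S$, and put
\[
\Delta(y):=\dist(y,\Theta_S)^2-\dist(y,\Theta_L)^2\ge0 .
\]
Then, for every $\sigma>0$,
\begin{align}
R_\sigma(\theta;\Theta_L)-R_\sigma(\theta;\Theta_S)&=\E\big[\Delta(\theta+\sigma Z)\,(\|Z\|^2-d-1)\big],\label{eq:identity}\\
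\int_0^\sigma\frac{R_s(\theta;\Theta_L)-R_s(\theta;\Theta_S)}{s^2}\,ds&=\frac{\E\,\Delta(\theta+\sigma Z)}{\sigma}.\label{eq:integrated}
\end{align}
\end{lemma}

By \eqref{eq:identity}, enlarging the set helps exactly when the gain in fit $\Delta$ comes mainly from noise vectors with $\|Z\|^2<d+1$. This can be arranged at infinitely many scales, but not at all of them.

\begin{theorem}\label{thm:small-point}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every nested pair and every $\theta^\star\in\Theta_S$, there are arbitrarily small $\sigma>0$ with $R_\sigma(\theta^\star;\Theta_S)<R_\sigma(\theta^\star;\Theta_L)$. If $\Ball(\theta^\star,r)\subseteq\Theta_S$, this holds for all $\sigma\le r/\sqrt{d+1}$.
\item Let $\omega:(0,1]\to(0,\infty)$ satisfy $\omega(\sigma)\to0$ as $\sigma\to0^+$. There are a nested pair in $\R^2$, a point $\theta^\star\in\Theta_S$, and a sequence $\sigma_k\to0$ such that, for all large $k$,
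\[
R_{\sigma_k}(\theta^\star;\Theta_S)-R_{\sigma_k}(\theta^\star;\Theta_L)>\omega(\sigma_k)\,\sigma_k^2 .
\]
\end{enumerate}
\end{theorem}

Theorem~2.1 of \citet{alghattas2026} bounds this difference from above by $o(\sigma^2)$. Part~(ii) shows that this bound admits no uniform rate. Worst-case risk behaves more simply.

\begin{theorem}\label{thm:small-worst}
For every nested pair there is $\sigma_0>0$ such that
\[
\Rbar_\sigma(\Theta_S)<\Rbar_\sigma(\Theta_L)\qquad\text{for all }\sigma\le\sigma_0 .
\]
If $\Theta_S$ contains a ball of radius $r$, one can take $\sigma_0=r/(9\sqrt d)$. For all large $d$, there is a pair for which $\Theta_S$ contains a ball of radius $r$ and the inequality is reversed at $\sigma=10r/\sqrt d$.
\end{theorem}

\subsection{Diverging-noise regime}\label{sec:large}

Let $\Theta$ be nonempty, compact and convex, and put $U:=Z/\|Z\|$. The support function of $\Theta$ is differentiable almost everywhere. Hence $x\mapsto\ip{U}{x}$ almost surely has a unique maximizer over $\Theta$, which we call $V_\Theta$. Set
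\[
R_\infty(\theta;\Theta):=\E\|V_\Theta-\theta\|^2,\qquad \Rbar_\infty(\Theta):=\sup_{\theta\in\Theta}R_\infty(\theta;\Theta).
\]
The next lemma is due to \citet[Theorem~2.3 and Lemma~2.9]{alghattas2026}. We include a short proof for completeness.

\begin{lemma}\label{lem:limit}
As $\sigma\to\infty$, $R_\sigma(\theta;\Theta)\to R_\infty(\theta;\Theta)$ uniformly over $\theta\in\Theta$.
\end{lemma}

This regime already produces pointwise reversals of the largest size.

\begin{proposition}\label{prop:needle}
Let $d\ge2$ and $\eps:=\sqrt{2\log d/d}$. Put $\Theta_S:=\conv\{-e_1,e_1\}$ and $\Theta_L:=\conv(\Theta_S\cup\Ball(0,\eps))$. Then
\[
R_\infty(0;\Theta_S)=1,\qquad R_\infty(0;\Theta_L)\le\frac{2\log d+2}{d}.
\]
\end{proposition}

It does not produce large worst-case reversals.

\begin{theorem}\label{thm:four}
Every nested pair satisfies $\Rbar_\infty(\Theta_S)\le4\,\Rbar_\infty(\Theta_L)$. There are nested pairs in $\R^d$ for which the ratio tends to $4$ as $d\to\infty$.
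\end{theorem}

\subsection{Arbitrary noise levels}\label{sec:finite}

By scaling and translation we take $\sigma=1$ and $\theta^\star=0\in\Theta_S$. We need to show that a large risk over $\Theta_S$ forces a large risk over $\Theta_L$. For pointwise risks, one inequality suffices.

\begin{proposition}\label{prop:t}
Suppose $R_1(0;\Theta_S)>0$, and define $t>0$ by $t^2=d\,R_1(0;\Theta_L)/R_1(0;\Theta_S)$. Then
\[
\E(Z_1-t)_+^2\le\frac{t^2(1+2t)^2}{d}.
\]
\end{proposition}

For worst-case risks, we pass through the degrees of freedom of the LSE over the larger set,
\[
\kappa:=\E\ip{Z}{\Pi_{\Theta_L}(Z)} .
\]

\begin{lemma}\label{lem:transfer}
Let $A:=R_1(0;\Theta_S)$ and $M\ge R_1(0;\Theta_L)$. Then $0\le\kappa\le\sqrt{dM}$ and $A\le\kappa+\sqrt{AM}$.
\end{lemma}

The following lower bound is the main step of the paper.

\begin{proposition}\label{prop:key}
Suppose that $\Theta_L$ contains the origin and a point of norm $h>0$, and let $M\ge\Rbar_1(\Theta_L)$. Then, for every $\delta\in(0,1]$,
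\[
M\ \ge\ \frac{\delta^2h^2}{\delta^2h^2+4\pi^2}
+\frac1{2d}\Big((2-\delta)\kappa-\sqrt{M\kappa}-(\delta h+2)\sqrt M-2M\Big)_+^2 .
\]
\end{proposition}

When $h$ is large and the error terms are negligible, this reads $M\ge1+2\kappa^2/d$. For the cylinder, $\kappa\approx a\sqrt d$, so the bound matches the value $1+2a^2$ in Proposition~\ref{prop:example}. The long direction contributes $1$, and the variance and squared bias in the other directions contribute $\kappa^2/d$ each. To capture all three contributions at once, the proof draws the parameter from a prior built from an independent copy of the LSE.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Let $\Theta$ be nonempty, closed and convex, and write $P=\Pi_\Theta$. We use the following standard facts \citep{bauschke2017}. For $x\in\Theta$ and $y,y'\in\R^d$,
\begin{gather}
\ip{y-P(y)}{x-P(y)}\le0,\label{eq:VI}\\
\|P(y)-P(y')\|^2\le\ip{y-y'}{P(y)-P(y')}.\label{eq:firm}
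\end{gather}
Moreover, the function
\begin{equation}\label{eq:f}
f_\Theta(y):=\max_{x\in\Theta}\Big\{\ip{y}{x}-\tfrac12\|x\|^2\Big\}
=\ip{y}{P(y)}-\tfrac12\|P(y)\|^2=\tfrac12\|y\|^2-\tfrac12\dist(y,\Theta)^2
\end{equation}
is continuously differentiable, with $\nabla f_\Theta=P$. We record three consequences.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:zero} If $0\in\Theta$, then $\|P(y)\|^2\le\ip{y}{P(y)}$ by \eqref{eq:VI}. In particular, $\|P(y)\|\le\|y\|$.
\item\label{P:jac} By \eqref{eq:firm}, $P$ is $1$-Lipschitz. Wherever its Jacobian exists, $\|DP\,u\|^2\le\ip{u}{DP\,u}$ for all $u$. Summing over an orthonormal basis gives $\|DP\|_F^2\le\tr DP$, where $\|\cdot\|_F$ is the Frobenius norm.
\item\label{P:local} If a closed convex set $\Theta'$ agrees with $\Theta$ inside $\Ball(0,r)$ and $\|P(y)\|<r$, then $\Pi_{\Theta'}(y)=P(y)$. This is because a local minimizer of a convex function over a convex set is a global minimizer.
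\end{enumerate}

For a locally Lipschitz function $F$ whose gradient grows at most polynomially, we use Gaussian integration by parts, $\E[Z_iF(Z)]=\E\,\partial_iF(Z)$, and the Gaussian Poincar\'e inequality, $\Var F(Z)\le\E\|\nabla F(Z)\|^2$. Since $x\le8e^{x/8}$ and $\E e^{\|Z\|^2/4}=2^{d/2}$, we also have, for $t\ge0$,
\begin{equation}\label{eq:tail}
\E\big[\|Z\|^2\mathbf 1\{\|Z\|\ge t\}\big]\le8\cdot2^{d/2}e^{-t^2/8}.
\end{equation}

Lastly, we need the van Trees inequality \citep{gill1995} in the following form. Let $T$ have density $2\sin^2(\pi s)$ on $[0,1]$ and be independent of $Z$. For $x\in\R^d$, a unit vector $e$, a length $\ell>0$, and any measurable $\psi:\R^d\to\R$,
\begin{equation}\label{eq:vT}
\E\big(\psi(x+\ell Te+Z)-\ell T\big)^2\ge\frac{\ell^2}{\ell^2+4\pi^2}.
\end{equation}
Here the Fisher information of the model is $1$, and that of the prior is $4\pi^2/\ell^2$.

\subsection{Proofs of results in Sections~\ref{sec:example} and~\ref{sec:pointwise}}

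\begin{proof}[Proof of Proposition~\ref{prop:example}]
Write $Z=(Z_1,\tilde Z)$. Projection onto the cylinder acts separately on the two factors, and the first coordinate contributes at most $1$ to the risk. Let $Q$ be the projection onto the ball of radius $a$ in $\R^{d-1}$, and let $\|\tilde\theta\|\le a$. By \eqref{eq:firm} and symmetry,
\[
\E\ip{\tilde\theta}{Q(\tilde\theta+\tilde Z)}\ge\E\ip{\tilde\theta}{Q(\tilde Z)}=0 .
\]
Expanding the square gives $\E\|Q(\tilde\theta+\tilde Z)-\tilde\theta\|^2\le2a^2$. This proves the first bound.

For the second, put $p:=\Pi_{\Theta_S+He_1}(Z)$, so that the risk is $\E\|p\|^2$. Inside $\Ball(0,H)$, the set $\Theta_S+He_1$ agrees with the cone $K:=\{x:\|\tilde x\|\le ax_1/H\}$. By \ref{P:local}, either $\|p\|\ge H$ or $p=\Pi_K(Z)$. Since $K$ is a cone, \eqref{eq:VI} gives $\ip{Z}{w}\le\ip{\Pi_K(Z)}{w}$ for every $w\in K$. Taking $w=(H,a\tilde Z/\|\tilde Z\|)$, we obtain
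\[
\|p\|\ge\min\{H,\xi\},\qquad \xi:=\frac{HZ_1+a\|\tilde Z\|}{\sqrt{H^2+a^2}} .
\]
Both $\|\tilde Z\|$ and $\xi$ are $1$-Lipschitz functions of $Z$, so their variances are at most $1$. Thus $\E\|\tilde Z\|\ge\sqrt{d-2}$, and
\[
\E\xi\ge\frac{H^2}{H+a}\ge H-a,\qquad \E(\E\xi-\xi)_+=\tfrac12\E|\xi-\E\xi|\le\tfrac12 .
\]
Since $\min\{H,\xi\}\ge\min\{H,\E\xi\}-(\E\xi-\xi)_+$, it follows that $\E\|p\|\ge H-a-\frac12$. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
We take $\sigma=1$.

\medskip\noindent\textit{Lower bounds.}
Proposition~\ref{prop:example} with $a=1/\sqrt2$ gives $\overline\rho_d\ge\sqrt{d/8}-Cd^{1/4}$. For (ii), take $a^2=(b-1)/2$. Then $\Rbar_1(\Theta_L)\le b$ and $H^2=\sqrt{(d-2)(b-1)/2}$. The assumptions on $b$ give $H\to\infty$ and $a/H\to0$, so $\Rbar_1(\Theta_S)\ge(1-o(1))H^2$.

\medskip
For the upper bounds, fix a nested pair and any point of $\Theta_S$. Translate this point to the origin and put $A:=R_1(0;\Theta_S)$. Since $A=\E\|\Pi_{\Theta_S}(Z)\|^2$, the set $\Theta_S$ contains a point of norm at least $\sqrt A$. By convexity it contains one of norm exactly $\sqrt A$. When $A>0$, we may therefore use $h=\sqrt A$ in Proposition~\ref{prop:key}.

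\medskip\noindent\textit{Upper bound in \textup{(i)}.}
Let $M:=\Rbar_1(\Theta_L)$ and let $d$ be large. Since $1/3<1/\sqrt8$, we may assume that $A\ge M\sqrt d/3$. Then $\sqrt{AM}\le2d^{-1/4}A$, and Lemma~\ref{lem:transfer} gives
\begin{equation}\label{eq:Akappa}
(1-2d^{-1/4})A\le\kappa\le\sqrt{dM}.
\end{equation}
Hence $M\sqrt d/3\le A\le2\sqrt{dM}$, which implies
\[
M\le36,\qquad \kappa\le6\sqrt d,\qquad A\le12\sqrt d .
\]
Proposition~\ref{prop:key} with $\delta=1$ gives $M\ge A/(A+4\pi^2)$. So $A+4\pi^2\ge A/M\ge\sqrt d/3$, and therefore $A\ge\sqrt d/4$.

Now apply Proposition~\ref{prop:key} with $\delta=d^{-1/6}$. We have $\delta^2h^2\ge d^{1/6}/4$, so the first term is at least $1-Cd^{-1/6}$. Also,
\[
\delta\kappa+\sqrt{M\kappa}+(\delta h+2)\sqrt M+2M\le Cd^{1/3}.
\]
Using $(2\kappa-x)_+^2\ge4\kappa^2-4\kappa x$ for $x\ge0$, we get
\[
M\ge1+\frac{2\kappa^2}{d}-Cd^{-1/6}
\ge(1-Cd^{-1/6})\Big(1+\frac{2\kappa^2}{d}\Big)
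\ge(1-Cd^{-1/6})\,\kappa\sqrt{8/d}.
\]
The last step is the inequality between the arithmetic and geometric means. Combining this with \eqref{eq:Akappa} yields $A/M\le(1+Cd^{-1/6})\sqrt{d/8}$. The point of $\Theta_S$ was arbitrary, so (i) follows.

\medskip\noindent\textit{Upper bound in \textup{(ii)}.}
Take $M:=b$. We may assume that $A\ge\sqrt{d(b-1)/2}$. Then $A\to\infty$ and $b/A\to0$. These limits, and the $o(1)$ terms below, are uniform over the pair and the point. Lemma~\ref{lem:transfer} gives $\kappa\ge(1-o(1))A$.

Apply Proposition~\ref{prop:key} with $\delta=A^{-1/3}$. Then $\delta\to0$ and $\delta h\to\infty$. Each of $\sqrt{b\kappa}$, $(\delta h+2)\sqrt b\le3\sqrt{Ab}$ and $b$ is $o(\kappa)$. Therefore
\[
b\ge1-o(1)+(2-o(1))\frac{A^2}{d}.
\]
Since $b-1$ is bounded away from zero, $A\le(1+o(1))\sqrt{d(b-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
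The lower bound follows from Lemma~\ref{lem:limit} and Proposition~\ref{prop:needle}, because $\rho_d$ does not depend on $\sigma$.

For the upper bound, the left side of the inequality in Proposition~\ref{prop:t} is positive and decreasing in $t$, while the right side increases from $0$ to $\infty$. So the two sides agree at a unique $t_d>0$, and the proposition gives $\rho_d\le d/t_d^2$. Clearly $t_d\to\infty$. For $t\ge1$,
\[
\E(Z_1-t)_+^2=\frac{e^{-t^2/2}}{\sqrt{2\pi}\,t^3}\int_0^\infty u^2e^{-u-u^2/(2t^2)}\,du ,
\]
and the integral lies between two positive absolute constants. Taking logarithms in the equation for $t_d$ gives $t_d^2+14\log t_d=2\log d+O(1)$. Hence $t_d^2=2\log d-7\log\log d+O(1)$.
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:small}}

\begin{proof}[Proof of Lemma~\ref{lem:identity}]
Translate so that $\theta=0$. By \eqref{eq:f}, we have $\|\Pi_\Theta(y)\|^2=2\ip{y}{\nabla f_\Theta(y)}-2f_\Theta(y)$ and $\Delta=2(f_{\Theta_L}-f_{\Theta_S})$. Therefore
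\[
\|\Pi_{\Theta_L}(y)\|^2-\|\Pi_{\Theta_S}(y)\|^2=\ip{y}{\nabla\Delta(y)}-\Delta(y).
\]
Put $y=\sigma Z$ and take expectations. Integration by parts gives
\[
\E\ip{\sigma Z}{\nabla\Delta(\sigma Z)}=\E\big[\Delta(\sigma Z)(\|Z\|^2-d)\big],
\]
which proves \eqref{eq:identity}. With $G(s):=\E\Delta(sZ)$, the same computation shows that the risk difference at noise level $s$ equals $sG'(s)-G(s)=s^2(G(s)/s)'$. Since $0\le G(s)\le s^2d$, integrating gives \eqref{eq:integrated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small-point}]
(i) The function $\Delta$ is continuous, nonnegative, and positive on $\Theta_L\setminus\Theta_S$. It is therefore positive on a nonempty open set. So the right side of \eqref{eq:integrated} is positive for every $\sigma$, which gives the first claim. If $\Ball(\theta^\star,\sigma\sqrt{d+1})\subseteq\Theta_S$, then $\Delta(\theta^\star+\sigma Z)=0$ whenever $\|Z\|^2\le d+1$. The right side of \eqref{eq:identity} is then positive.

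\medskip
(ii) We give the two sets boundaries that differ by a sequence of tiny bumps, one for each noise level.

\medskip\noindent\textit{Construction.}
Define
\[
u_L(x):=\big(x-\tfrac12\big)_+,\qquad u_S(x):=\tfrac12\big(x-\tfrac14\big)_++\tfrac12\big(x-\tfrac34\big)_+ .
\]
Both functions are convex and $1$-Lipschitz, and both vanish for $x\le\frac14$. Their difference $\tau:=u_S-u_L$ is positive on $(\frac14,\frac34)$ and zero elsewhere. Put $\eps_k:=1/k!$ and $\sigma_0:=1$. For $k\ge1$, choose $0<\sigma_k\le\sigma_{k-1}/k$ with $\omega(\sigma_k)\le\eps_k/k$. For $\bullet\in\{S,L\}$, let
\[
\Theta_\bullet:=\Big\{x\in\Ball(0,1)\subseteq\R^2:\ x_2\le-\sum_{j\ge1}\eps_j\sigma_j\,u_\bullet(x_1/\sigma_j)\Big\}.
\]
These sets are compact and convex, and $\theta^\star:=0\in\Theta_S\subseteq\Theta_L$. The inclusion is strict because, as we show next, their risks differ.

\medskip\noindent\textit{Localization.}
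Fix $k$ and define
\[
w_{\bullet,k}(x):=\sum_{j\ge k}\eps_j\frac{\sigma_j}{\sigma_k}\,u_\bullet\Big(\frac{\sigma_kx}{\sigma_j}\Big),
\qquad
K_{\bullet,k}:=\{x\in\R^2:\ x_2\le-w_{\bullet,k}(x_1)\}.
\]
The omitted terms, with $j<k$, vanish for $|x|\le k/4$. Also $1/\sigma_k\ge k$. So $\Theta_\bullet/\sigma_k$ and $K_{\bullet,k}$ agree inside $\Ball(0,k/4)$. By \ref{P:zero}, \ref{P:local} and \eqref{eq:tail},
\begin{equation}\label{eq:loc}
\big|\sigma_k^{-2}R_{\sigma_k}(0;\Theta_\bullet)-R_1(0;K_{\bullet,k})\big|\le16e^{-k^2/128}=o(\eps_k).
\end{equation}

\medskip\noindent\textit{First-order expansion.}
The function $w_{\bullet,k}$ is $2\eps_k$-Lipschitz and vanishes at $0$. Moreover, $|w_{\bullet,k}(x)-\eps_ku_\bullet(x)|\le2\eps_{k+1}|x|$, so $w_{\bullet,k}/\eps_k\to u_\bullet$ pointwise. For $y\in\R^2$,
\[
\frac{(y_2+w_{\bullet,k}(y_1))_+}{\sqrt{1+4\eps_k^2}}\le\dist(y,K_{\bullet,k})\le(y_2+w_{\bullet,k}(y_1))_+ .
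\]
The upper bound comes from moving $y$ vertically. The lower bound holds because $y\mapsto y_2+w_{\bullet,k}(y_1)$ is $\sqrt{1+4\eps_k^2}$-Lipschitz and nonpositive on $K_{\bullet,k}$. Thus $\Delta_k:=\dist(\cdot,K_{S,k})^2-\dist(\cdot,K_{L,k})^2$ satisfies
\[
\frac{\Delta_k(y)}{\eps_k}\to2(y_2)_+\tau(y_1),\qquad 0\le\frac{\Delta_k(y)}{\eps_k}\le C\|y\|^2 .
\]
Recall that $\E(Z_2)_+=1/\sqrt{2\pi}$ and $\E(Z_2)_+^3=2/\sqrt{2\pi}$. By \eqref{eq:identity} and dominated convergence,
\[
\frac{R_1(0;K_{S,k})-R_1(0;K_{L,k})}{\eps_k}
\to2\,\E\big[(Z_2)_+\tau(Z_1)(3-Z_1^2-Z_2^2)\big]
=\sqrt{\frac2\pi}\,\E\big[\tau(Z_1)(1-Z_1^2)\big]=:c_0 .
\]
Since $\tau$ is supported in $[\frac14,\frac34]$, we have $c_0>0$. Together with \eqref{eq:loc}, this gives
\[
R_{\sigma_k}(0;\Theta_S)-R_{\sigma_k}(0;\Theta_L)=(c_0+o(1))\,\eps_k\sigma_k^2 .
\]
The right side exceeds $\omega(\sigma_k)\sigma_k^2$ for large $k$.
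\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small-worst}]
Suppose first that $\Ball(\theta_0,r)\subseteq\Theta_S$. Rescale so that $\sigma=1$ and $r\ge9\sqrt d$. At $\theta_0$ the estimation error equals $Z$ whenever $\|Z\|\le r$. So, by \eqref{eq:tail},
\begin{equation}\label{eq:center}
d-R_1(\theta_0;\Theta_S)\le8\cdot2^{d/2}e^{-r^2/8}<e^{-7d}.
\end{equation}

Let $\theta$ maximize the continuous function $R_1(\cdot\,;\Theta_S)$ over $\Theta_S$. We claim that $\Ball(\theta,\sqrt{d+1})\subseteq\Theta_S$. If not, separation gives a unit vector $u$ with $\ip{u}{x-\theta}\le\sqrt{d+1}$ for all $x\in\Theta_S$. By \eqref{eq:VI},
\[
\|Z\|^2-\|\Pi_{\Theta_S}(\theta+Z)-\theta\|^2\ge\dist(\theta+Z,\Theta_S)^2\ge\big(\ip{u}{Z}-\sqrt{d+1}\big)_+^2 .
\]
Restricting to the event $1\le\ip{u}{Z}-\sqrt{d+1}\le2$, we find
\[
d-R_1(\theta;\Theta_S)\ge\frac1{\sqrt{2\pi}}\exp\Big(-\tfrac12\big(\sqrt{d+1}+2\big)^2\Big)\ge e^{-d-6}\ge e^{-7d}.
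\]
In view of \eqref{eq:center}, this contradicts the choice of $\theta$. The claim follows, and Theorem~\ref{thm:small-point}(i) gives
\[
\Rbar_1(\Theta_S)=R_1(\theta;\Theta_S)<R_1(\theta;\Theta_L)\le\Rbar_1(\Theta_L).
\]

Now take a general pair. Projection onto a convex set factors through projection onto its affine hull. If $\dim\Theta_S=\dim\Theta_L$, we apply the preceding case inside the common affine hull. If $\dim\Theta_S<\dim\Theta_L$, then $\Rbar_\sigma(\Theta_S)\le\sigma^2\dim\Theta_S$. At a relative interior point $\theta$ of $\Theta_L$, on the other hand, $R_\sigma(\theta;\Theta_L)/\sigma^2\to\dim\Theta_L$ as $\sigma\to0^+$. The inequality again holds for all small $\sigma$.

For the last statement, take $a=\sqrt{d-2}/9$ in Proposition~\ref{prop:example}, so that $H=\sqrt{d-2}/3$. By Cauchy--Schwarz, the double cone contains the centered ball of radius $(H^{-2}+a^{-2})^{-1/2}=\sqrt{(d-2)/90}$. For $d\ge20$, this is at least $r:=\sqrt d/10$. At $\sigma=1=10r/\sqrt d$, we have $\Rbar_1(\Theta_S)\ge(\frac4{81}-o(1))d$ and $\Rbar_1(\Theta_L)\le(\frac2{81}+o(1))d$.
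\end{proof}

\subsection{Proofs of results in Section~\ref{sec:large}}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $D$ be the diameter of $\Theta$, and put $p:=\Pi_\Theta(\theta+\sigma Z)$. By \eqref{eq:VI},
\[
0\le\sigma\ip{Z}{V_\Theta-p}\le\ip{p-\theta}{V_\Theta-p}\le D^2 .
\]
Since $\Theta$ is compact and the maximizer $V_\Theta$ is almost surely unique, $\sup_{\theta\in\Theta}\|p-V_\Theta\|\to0$ almost surely. Bounded convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:needle}]
Note that $0<\eps<1$. Almost surely $V_{\Theta_S}=\pm e_1$, which gives the first claim. Next, $V_{\Theta_L}=\eps U$ when $|U_1|<\eps$, and $\|V_{\Theta_L}\|\le1$ always. So
\[
R_\infty(0;\Theta_L)\le\eps^2+\P(|U_1|\ge\eps).
\]
By independence of $U$ and $\|Z\|$, we have $\E Z_1^{2k}=\E\|Z\|^{2k}\,\E U_1^{2k}\ge d^k\,\E U_1^{2k}$ for every integer $k\ge0$. Hence $\E e^{\lambda U_1}\le e^{\lambda^2/(2d)}$. The Chernoff bound gives $\P(|U_1|\ge\eps)\le2e^{-d\eps^2/2}=2/d$.
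\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $x,y\in\Theta_L$ realize the diameter $D$ of $\Theta_L$. Then $\Rbar_\infty(\Theta_S)\le D^2$, while
\[
2\,\Rbar_\infty(\Theta_L)\ge\E\|V_{\Theta_L}-x\|^2+\E\|V_{\Theta_L}-y\|^2\ge\frac{D^2}2 .
\]
This proves the inequality. For sharpness, let $\eps:=d^{-1/3}$ and
\[
\Theta_S:=\conv\big(\{-e_1\}\cup\Ball(e_1,\eps)\big),\qquad
\Theta_L:=\conv\big(\Theta_S\cup\Ball(0,2\eps)\big)\subseteq\Ball(0,1+\eps).
\]
On the event $|U_1|<\eps/2$ we have $-U_1<U_1+\eps<2\eps$. On this event, therefore, $V_{\Theta_S}=e_1+\eps U$ and $V_{\Theta_L}=2\eps U$. Since $\E U_1^2=1/d$, its complement has probability $q\le4d^{-1/3}$. Thus
\[
R_\infty(-e_1;\Theta_S)\ge(1-q)(2-\eps)^2\to4,
\qquad
\Rbar_\infty(\Theta_L)\le(1+3\eps)^2+q(2+2\eps)^2\to1 .\qedhere
\]
\end{proof}

\subsection{Proofs of results in Section~\ref{sec:finite}}

Throughout this subsection, $P:=\Pi_{\Theta_L}$ and $f:=f_{\Theta_L}$. For every $x\in\Theta_L$, inequality \eqref{eq:VI} reads
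\begin{equation}\label{eq:basic}
\ip{Z}{x}\le\ip{Z}{P(Z)}-\|P(Z)\|^2+\ip{P(Z)}{x}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:t}]
Put $\ell^2:=R_1(0;\Theta_S)$ and $M:=R_1(0;\Theta_L)$, so that $\sqrt{dM}=t\ell$. By \eqref{eq:f} and Cauchy--Schwarz,
\[
\E f(Z)\le\E\ip{Z}{P(Z)}\le t\ell .
\]
By \ref{P:zero} and \eqref{eq:f}, we have $\|\Pi_{\Theta_S}(Z)\|^2\le2f_{\Theta_S}(Z)\le2f(Z)$. Taking expectations gives $\ell\le2t$.

The set $\Theta_S$ is convex and contains both the origin and a point of norm at least $\ell$. It therefore contains $\ell e$ for some unit vector $e$. Applying \eqref{eq:basic} with $x=\ell e$ gives $\ell\ip{Z}{e}\le f(Z)+\ell\|P(Z)\|$. Hence
\[
\ell\,\big(\ip{Z}{e}-t\big)_+\le|f(Z)-\E f(Z)|+\ell\|P(Z)\| .
\]
Since $\nabla f=P$, the Poincar\'e inequality gives $\Var f(Z)\le M$. Taking $L^2$ norms and dividing by $\ell$, we obtain
\[
\big(\E(Z_1-t)_+^2\big)^{1/2}\le\frac{(1+\ell)\sqrt M}{\ell}=\frac{(1+\ell)\,t}{\sqrt d}\le\frac{(1+2t)\,t}{\sqrt d}.\qedhere
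\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
The bounds on $\kappa$ follow from \ref{P:zero} and Cauchy--Schwarz. Let $X:=\Pi_{\Theta_S}(Z)\in\Theta_L$. By \ref{P:zero} and \eqref{eq:basic},
\[
\|X\|^2\le\ip{Z}{X}\le\ip{Z}{P(Z)}+\ip{P(Z)}{X}.
\]
Take expectations and apply Cauchy--Schwarz to the last term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $e$ be a unit vector with $he\in\Theta_L$. Let $Z,Z'\sim N(0,I_d)$ and $T$ be independent, with $T$ as in \eqref{eq:vT}. Define a random parameter and its estimation error by
\[
\vartheta:=(1-\delta)P(Z')+\delta The,\qquad W:=P(\vartheta+Z)-\vartheta .
\]
By convexity, $\vartheta\in\Theta_L$. Since $\vartheta$ is independent of $Z$, it follows that $\E\|W\|^2\le M$. Also,
\begin{equation}\label{eq:near}
\E\|\vartheta\|\le\sqrt M+\delta h .
\end{equation}
Write $m(\theta):=\E P(\theta+Z)$. This map is smooth and $1$-Lipschitz. We bound the component of $W$ along $e$ directly. We bound the orthogonal component through the correlations of $W$ with $Z$ and with $-Z'$.

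\medskip\noindent\textit{Step 1: the long direction.}
Condition on $Z'$. Apply \eqref{eq:vT} with $x=(1-\delta)P(Z')$, $\ell=\delta h$ and $\psi(y)=\ip{e}{P(y)-x}$. This gives
\begin{equation}\label{eq:step1}
\E\ip{e}{W}^2\ge\frac{\delta^2h^2}{\delta^2h^2+4\pi^2}.
\end{equation}

\medskip\noindent\textit{Step 2: correlation with $Z$.}
For $\theta\in\Theta_L$, put $\Psi(\theta):=\E f(\theta+Z)-\frac12\|\theta\|^2$. By \eqref{eq:f},
\[
\Psi(\theta)=\E\ip{Z}{P(\theta+Z)-\theta}-\tfrac12R_1(\theta;\Theta_L),
\qquad
\nabla\Psi(\theta)=m(\theta)-\theta .
\]
The gradient is the bias of the LSE, so its norm is at most $\sqrt M$ on $\Theta_L$. Hence $\Psi$ is $\sqrt M$-Lipschitz on this convex set. Moreover, $\Psi(0)\ge\kappa-M/2$. Conditioning on $\vartheta$ and using \eqref{eq:near}, we get
\begin{equation}\label{eq:step2}
\E\ip{Z}{W}\ge\E\Psi(\vartheta)\ge\kappa-\tfrac32M-\delta h\sqrt M .
\end{equation}

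\medskip\noindent\textit{Step 3: correlation with $-Z'$.}
Integration by parts gives $Dm(\theta)=\E[(P(\theta+Z)-\theta)Z^\top]$. The coordinates of $Z$ are orthonormal in $L^2$. Bessel's inequality, applied to each row, therefore gives
\[
\|Dm(\theta)\|_F^2\le R_1(\theta;\Theta_L)\le M\qquad\text{for all }\theta\in\Theta_L .
\]
By \ref{P:jac} and integration by parts,
\[
\E\|DP(Z')\|_F^2\le\E\tr DP(Z')=\kappa .
\]
For fixed $T$, the map $Z'\mapsto m(\vartheta)$ is Lipschitz, and its Jacobian is $(1-\delta)Dm(\vartheta)DP(Z')$ almost everywhere. Integrating by parts in $Z'$ and using the last two displays,
\[
\E\ip{Z'}{m(\vartheta)}=(1-\delta)\,\E\tr\big(Dm(\vartheta)DP(Z')\big)\le\sqrt{M\kappa}.
\]
On the other hand, $\E\ip{Z'}{\vartheta}=(1-\delta)\kappa$. Since $\E[W\mid Z',T]=m(\vartheta)-\vartheta$, we conclude that
\begin{equation}\label{eq:step3}
-\E\ip{Z'}{W}\ge(1-\delta)\kappa-\sqrt{M\kappa}.
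\end{equation}

\medskip\noindent\textit{Step 4: combining the bounds.}
Let $W_\perp:=W-\ip{e}{W}e$. By Cauchy--Schwarz, $\E[\ip{Z-Z'}{e}\ip{e}{W}]\le\sqrt{2M}$. Adding \eqref{eq:step2} and \eqref{eq:step3} and removing this component, we obtain
\[
\E\ip{Z-Z'}{W_\perp}\ge(2-\delta)\kappa-\sqrt{M\kappa}-(\delta h+2)\sqrt M-2M .
\]
Since $\E\|Z-Z'\|^2=2d$, the left side is at most $(2d\,\E\|W_\perp\|^2)^{1/2}$. The proposition now follows from \eqref{eq:step1} and
\[
M\ge\E\|W\|^2=\E\ip{e}{W}^2+\E\|W_\perp\|^2 .\qedhere
\]
\end{proof}

\section{Conclusion}

Tightening a correct convex constraint can multiply the worst-case risk of least squares by $\sqrt{d/8}$, and its risk at a given parameter by $d/(2\log d)$. To leading order, it can do no more. The largest pointwise reversals already appear in the diverging-noise limit. The largest worst-case reversals require intermediate noise, since the ratio is eventually below $1$ as $\sigma\to0$ and has a limit of at most $4$ as $\sigma\to\infty$.

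Some finer questions remain. We have not determined $\rho_d$ or $\overline\rho_d$ exactly in any fixed dimension $d\ge2$, and our two bounds on $d/\rho_d$ differ by a term of order $\log\log d$. The sharp form of the trade-off in Theorem~\ref{thm:worst}(ii) is also open when $b$ is proportional to $d$.

\end{document}
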